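\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular solutions of the Gelfand problem]{A classification result for singular solutions of the Gelfand problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unbounded weak solutions of $-\Delta u=\lambda e^u$ in the unit ball of $\R^N$ with zero boundary values. For $N=3$, R\'eba\"\i{} constructed solutions with one singular point away from the centre. We prove that there are no such solutions when $N\ge4$. More generally, if the singular set is nonempty, stays away from the boundary and is covered by countably many $C^1$ submanifolds of codimension at least four, then $\lambda=2(N-2)$ and $u=-2\log|x|$. No assumption is made on the energy of $u$ or on its growth near the singular set. The main step is a local removability theorem for the stress-energy tensor, in which the codimension is optimal.
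\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge3$, and let $\lambda>0$. This paper concerns unbounded solutions of the Gelfand problem
\begin{equation}\label{in-eq:G}
\begin{cases}
-\Delta u=\lambda e^u&\text{in }B,\\
u=0&\text{on }\partial B.
\end{cases}
\end{equation}

The bounded solutions are completely known. They are radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}, and the radial ones were described by Joseph and Lundgren \cite{JL}. There is also the unbounded solution
\begin{equation}\label{in-eq:U}
u(x)=-2\log|x|,\qquad \lambda=2(N-2),
\end{equation}
which is the only radial one (see Mignot--Puel \cite{MP}). The question of which other unbounded solutions exist is among those raised by the work of Brezis and V\'azquez \cite{BV}.

In dimension three, symmetry fails. R\'eba\"\i{} \cite{Reb} constructed weak solutions of \eqref{in-eq:G} with a nonremovable singularity at a prescribed point near the origin. The same paper treats the nonlinearity $\lambda(1+u)^p$ in every dimension $N\ge3$, in the range
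\begin{equation}\label{in-eq:Reb}
\frac{N+2}{N-2}<p<\frac{N+1}{N-3}.
\end{equation}
For the exponential with $N\ge4$, D\'avila and Dupaigne \cite{DD} proved that \eqref{in-eq:U} persists under small deformations of the ball. There the singular point is an unknown of the construction, and it is not prescribed. Their analysis is perturbative, so it does not decide whether \eqref{in-eq:G} has solutions with off-centre point singularities when $N\ge4$.

Two difficulties stand in the way of a global answer. First, the versions of the moving plane method for singular solutions, such as those of Caffarelli--Li--Nirenberg \cite{CLN} and Esposito--Farina--Sciunzi \cite{EFS}, assume that the singular set lies at the centre or in the expected plane of symmetry. Second, the behaviour of $u$ near a singular point is not known in advance. The asymptotic analysis of Bidaut-V\'eron and V\'eron \cite{BVV} starts from a scale-invariant pointwise bound, and nonradial singular solutions in $\R^N\setminus\{0\}$ exist for $4\le N\le10$, as shown by Miyamoto \cite{Miy}.

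Our purpose is to show that off-centre point singularities do not occur when $N\ge4$, whatever their number and growth. The argument also excludes singular sets of positive dimension, up to codimension four.

We fix some terminology, for the more general problem
\begin{equation}\label{in-eq:f}
-\Delta u=f(u)\ \text{ in }B,\qquad u=0\ \text{ on }\partial B.
\end{equation}
Throughout, $f\in C^1([0,+\infty))$ is positive and nondecreasing, and $F(t)=\int_0^tf$. As in \cite{BCMR,BV}, a \emph{weak solution} is a nonnegative $u\in L^1(B)$ such that $(1-|x|)f(u)\in L^1(B)$ and
\[
-\int_Bu\,\Delta\xi\,dx=\int_Bf(u)\,\xi\,dx\qquad\text{for all }\xi\in C^2(\overline B)\text{ with }\xi=0\text{ on }\partial B.
\]
Equivalently, $u$ is the Green potential of $f(u)$. The \emph{singular set} $\cS_u$ is the closed set of points of $\overline B$ near which $u$ is not essentially bounded. We call a subset of $\R^N$ \emph{$m$-thin} if it is contained in a countable union of $C^1$ submanifolds of dimension at most $N-m$. In particular, countable sets are $m$-thin for every $m\le N$.

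\begin{theorem}\label{thm:main}
Let $N\ge4$ and let $u$ be a weak solution of \eqref{in-eq:G} with $\cS_u\subset B$. Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $\cS_u$ is $4$-thin;
\item[(ii)] $\cS_u$ has Hausdorff dimension less than $N-3$, and $e^u\in L^\gamma_{\loc}$ for some $\gamma>1$.
\end{itemize}
Then $u$ is radial. Moreover, either $u$ is bounded or $(u,\lambda)$ is given by \eqref{in-eq:U}.
\end{theorem}

\begin{remark}
By (i), when $N\ge4$ the pair \eqref{in-eq:U} is the only unbounded solution whose singular set is a finite subset of $B$. Finite energy is not assumed in (i); it is obtained in the proof. The solutions of \cite{Reb} show that this statement is false for $N=3$, where points have codimension three. The local result behind the theorem fails in codimension three for every $N$; see Remark \ref{rem-rk:sharp}.
\end{remark}

For solutions of finite energy we obtain an analogous statement for general nonlinearities.

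\begin{theorem}\label{thm:f}
Let $4\le m\le N$ and suppose that
\begin{equation}\label{in-eq:growth}
\liminf_{t\to+\infty}\frac{tf(t)}{F(t)}>q_m:=\frac{2(m-1)}{m-3}.
\end{equation}
Let $u\in H^1_0(B)$ be a weak solution of \eqref{in-eq:f} such that $\cS_u\subset B$ is $m$-thin. Then $u$ is radial and $\cS_u\subset\{0\}$.
\end{theorem}

\begin{remark}
For point singularities ($m=N$) and $f(t)=\lambda(1+t)^p$, condition \eqref{in-eq:growth} reads $p>\frac{N+1}{N-3}$. Thus our symmetry range begins where the existence range \eqref{in-eq:Reb} ends. We do not treat the endpoint exponent. Neither theorem covers singular sets that touch $\partial B$ or have dimension at least $N-3$.
\end{remark}

\subsection{Outline of the proof and plan of the paper}

The proof has a local part and a global part. They are linked by the stress-energy tensor
\begin{equation}\label{in-eq:T}
T=\Big(\frac12|\nabla u|^2-F(u)\Big)I-\nabla u\otimes\nabla u,
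\end{equation}
which is divergence free away from $\cS_u$.

In the local part we show that $T$ is integrable and divergence free across $\cS_u$. The model is the extension theorem of Harvey and Lawson \cite{HL} for minimal varieties, where the corresponding tensor is positive semidefinite. The tensor $T$ has no sign pointwise. For the exponential nonlinearity, however, we prove that it is positive semidefinite on average, up to a summable error. For this we write the quadratic terms as a double integral against $-\Delta u\ge0$, a device familiar from the vorticity formulation of the Euler equations \cite{Sch}. Testing with gradients of almost convex functions then gives finite energy. A weighted estimate shows next that $\cS_u$ carries no force. This last step is related to the removability results of Liao \cite{Liao} and Costa--Liao \cite{CL} for harmonic maps.

As a consequence, the Pohozaev deficit
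\begin{equation}\label{in-eq:D}
\mathcal D=\frac12\int_{\partial B}|\nabla u|^2\,d\cH^{N-1}+\frac{N-2}2\int_B|\nabla u|^2\,dx-N\int_BF(u)\,dx
\end{equation}
vanishes. In the global part we deduce symmetry from $\mathcal D=0$. The idea of comparing the Pohozaev identity with a geometric inequality on superlevel sets is due to Lions \cite{Lions}. Its extension to $N\ge3$ by Serra \cite{Ser} does not allow unbounded increasing nonlinearities. In place of the isoperimetric inequality we use a differential inequality involving the torsion functions of the superlevel sets, which is the Euclidean case of a result of Y.~Li \cite[Proposition 2.4]{Li}; see \cite{GPSY} for an earlier use of torsion functions in symmetry problems. We include its short proof and apply it to smooth approximations of $u$.

Section \ref{sec:pre} collects auxiliary facts. Finite energy is proved in Section \ref{sec:en} and the removability theorem in Section \ref{sec:rem}. Section \ref{sec:sym} contains the symmetry argument, and Section \ref{sec:pf} the proofs of Theorems \ref{thm:main} and \ref{thm:f}.

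\section{Preliminaries}\label{sec:pre}

We write $\Gamma(x)=c_N|x|^{2-N}$ for the fundamental solution of $-\Delta$, and $A:A'$ for the scalar product of matrices. For $0<r\le1$ we set $\ell(r)=\log(e/r)$. Volume and surface measures are usually omitted from integrals.

\subsection{Local solutions and stationarity}

A \emph{local solution} in an open set $\Omega\subset\R^N$ is a nonnegative $u\in L^1_\loc(\Omega)$ with $f(u)\in L^1_\loc(\Omega)$ and $-\Delta u=f(u)$ in distributions. Its singular set $\cS_u\subset\Omega$ is defined as before. Such a function belongs to $W^{1,1}_\loc(\Omega)$ and is of class $C^2$ outside $\cS_u$. A weak solution of \eqref{in-eq:f} with $\cS_u\subset B$ is also $C^2$ up to $\partial B$.

If $B_{2r}(x)\subset\Omega$, then $u$ dominates the Green potential of $f(u)$ in that ball. Hence
\begin{equation}\label{pre-eq:green}
u\ge c(N)\,\Gamma*\big(f(u)\chi_{B_r(x)}\big)\qquad\text{a.e. in }B_r(x).
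\end{equation}
We shall use that $u\in H^1_\loc$ if and only if $uf(u)\in L^1_\loc$, and that in this case
\begin{equation}\label{pre-eq:test}
\int\xi\,uf(u)=\int\xi|\nabla u|^2+\int u\,\nabla u\cdot\nabla\xi
\end{equation}
for every compactly supported Lipschitz function $\xi$. Indeed, the ``if'' part follows from \eqref{pre-eq:green} and the formula $\int|\nabla\Gamma*\mu|^2=\int(\Gamma*\mu)\,d\mu$. The rest follows by testing the equation with $\xi\min\{u,k\}$ and letting $k\to\infty$. Note also that $F(u)\le uf(u)$.

We say that $u$ is \emph{stationary} in an open set $U\subset\Omega$ if $u\in H^1_\loc(U)$ and
\begin{equation}\label{pre-eq:stat}
\int T:DX=0\qquad\text{for all }X\in C_c^\infty(U;\R^N).
\end{equation}
Since $T\in L^1_\loc(U)$, compactly supported Lipschitz fields are then admissible too. Stationarity is a local property, and $u$ is always stationary in $\Omega\setminus\cS_u$.

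\subsection{A mass bound for the exponential nonlinearity}

\begin{lemma}\label{pre-lem:mass}
Let $f(t)=\lambda e^t$ and let $u$ be a local solution in $\Omega$. If $B_{2r}(x)\subset\Omega$ and $r\le1$, then
\[
\int_{B_r(x)}e^u\le Cr^{N-2}\ell(r),\qquad \int_{B_r(x)}u^2\le Cr^N\ell(r)^2,
\]
where $C=C(N,\lambda)$.
\end{lemma}

\begin{proof}
Let $\theta=r^{2-N}\int_{B_r(x)}\lambda e^u$. By \eqref{pre-eq:green}, $u\ge c\theta$ in $B_r(x)$, so $\theta\ge\lambda|B|r^2e^{c\theta}$. Since $\theta\le\frac2ce^{c\theta/2}$, we get $e^{c\theta/2}\le Cr^{-2}$, which is the first bound. For the second, integrate $u^2\le L^2+Ce^{-L/2}e^u$ with $L=6\ell(r)$.
\end{proof}

\subsection{A regularized distance}

Write $x=(x',x'')\in\R^{N-m}\times\R^m$ in some orthonormal coordinates, and let $P$ be the orthogonal projection onto the second factor. A \emph{$\delta$-graph of codimension $m$} is a set
\[
\cM=\{(x',\varphi(x')):x'\in\R^{N-m}\},
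\]
where $\varphi$ has Lipschitz constant at most $\delta$. When $m=N$ it is a point. Put $d=\dist(\cdot,\cM)$. Then $d(x)\le|x''-\varphi(x')|\le(1+\delta)d(x)$, and so
\begin{equation}\label{pre-eq:int}
d^{-\beta}\in L^1_\loc(\R^N)\qquad\text{for }0\le\beta<m.
\end{equation}
We fix a Whitney partition of unity $\{\theta_i\}$ of $\R^N\setminus\cM$. Thus $\theta_i\ge0$ is supported in a ball $B_{r_i}(x_i)$ with $r_i=d(x_i)/10$, these balls have bounded overlap, and $|D^j\theta_i|\le Cr_i^{-j}$ for $j\le2$.

\begin{lemma}\label{pre-lem:dist}
If $\delta\le\delta_0(N)$, there is a Lipschitz function $\rho$ on $\R^N$, smooth outside $\cM$, such that $d/2\le\rho\le2d$ and
\[
\big||\nabla\rho|-1\big|+\big|D^2(\rho^2/2)-P\big|\le C(N)\,\delta\qquad\text{in }\R^N\setminus\cM.
\]
\end{lemma}

\begin{proof}
For $y\in\cM$ put $\psi_y(x)=\frac12|P(x-y)|^2$. Let $y_i\in\cM$ be nearest to $x_i$, and set $\psi=\sum_i\theta_i\psi_{y_i}$. Fix $x\notin\cM$ and let $y=(x',\varphi(x'))$. If $x\in B_{r_i}(x_i)$, then $|y_i-y|\le Cd(x)$, whence $|P(y_i-y)|\le C\delta d(x)$. So the affine function $\psi_{y_i}-\psi_y$ has size at most $C\delta d(x)^2$ at $x$, and gradient at most $C\delta d(x)$. It follows that
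\[
|D^j(\psi-\psi_y)(x)|\le C\delta\,d(x)^{2-j},\qquad j=0,1,2.
\]
The function $\rho=\sqrt{2\psi}$, extended by zero on $\cM$, has the required properties.
\end{proof}

\section{Finiteness of the energy via a one-sided estimate}\label{sec:en}

In this section $f(t)=\lambda e^t$, and $u$ is a local solution in $\Omega$. We prove the following.

\begin{proposition}\label{en-pro}
Let $\cM$ be a $\delta$-graph of codimension $m\ge3$, with $\delta>0$ small depending only on $N$. Let $x_0\in\cM\cap\Omega$, and suppose that $u$ is stationary in $U\setminus\cM$ for some open neighbourhood $U$ of $x_0$. Then $u\in H^1$ near $x_0$.
\end{proposition}

The key is a lower bound for $T$ that does not involve the energy of $u$.

\begin{lemma}\label{en-lem}
Let $r\le1/2$, $B_{4r}(z_0)\subset\Omega$ and $u\in H^1_\loc(B_{4r}(z_0))$. Let $A$ be a Lipschitz field of symmetric positive semidefinite matrices on $\R^N$, vanishing outside $B_r(z_0)$, with $|DA|\le1/r$. Then
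\[
\int T:A\ge-C(N,\lambda)\,r^{N-2}\ell(r)^2.
\]
\end{lemma}

\begin{proof}
All balls are centred at $z_0$, and $\ell=\ell(r)$. Let $d\mu=\lambda e^u\chi_{B_{2r}}dx$ and $V=\Gamma*\mu$. By Lemma \ref{pre-lem:mass},
\[
\mu(\R^N)\le Cr^{N-2}\ell,\qquad\int_{B_{2r}}(u+V)\le Cr^N\ell,\qquad\int_{B_{2r}}|\nabla V|\le Cr^{N-1}\ell .
\]
As $u-V$ is harmonic in $B_{2r}$, we have $|\nabla(u-V)|\le C\ell/r$ in $B_r$. Set $\hat A=\frac12(\tr A)I-A$. Then $T:A=\hat A\nabla u\cdot\nabla u-F(u)\tr A$ and $|A|\le C$. Therefore
\begin{equation}\label{en-eq:1}
\int T:A\ge\int\hat A\nabla V\cdot\nabla V-Cr^{N-2}\ell^2.
\end{equation}

By \eqref{pre-eq:green}, $\int V\,d\mu\le C\int u\,d\mu<+\infty$. Moreover,
\[
\int_{\R^N}|\nabla\Gamma(z-x)||\nabla\Gamma(z-y)|\,dz=C|x-y|^{2-N}.
\]
So Fubini's theorem applies and gives $\int\hat A\nabla V\cdot\nabla V=\iint K\,d\mu\,d\mu$, where
\[
K(x,y)=\int_{\R^N}\hat A(z)\nabla\Gamma(z-x)\cdot\nabla\Gamma(z-y)\,dz .
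\]
Let $K_0(x,y)$ be the same integral with $\hat A(z)$ replaced by $\hat A(x)$. The Fourier transform of $\frac12\partial_i(x_j\Gamma)$ is $\xi_i\xi_j/|\xi|^4$. Hence, with $n=(x-y)/|x-y|$,
\[
\int_{\R^N}\partial_i\Gamma(z-x)\,\partial_j\Gamma(z-y)\,dz=\frac12\Gamma(x-y)\big(\delta_{ij}-(N-2)n_in_j\big).
\]
Now $\tr\hat A=\frac{N-2}2\tr A$ and $\hat An\cdot n=\frac12\tr A-An\cdot n$. The traces cancel, leaving
\begin{equation}\label{en-eq:2}
K_0(x,y)=\frac{N-2}2\,\Gamma(x-y)\,A(x)n\cdot n\ge0.
\end{equation}

It remains to estimate $K-K_0$. Since $|\hat A(z)-\hat A(x)|\le C(|z-x|/r)^{1/2}$ for all $z$ and $x$,
\[
|K-K_0|(x,y)\le Cr^{-\frac12}\int_{\R^N}|z-x|^{\frac32-N}|z-y|^{1-N}dz=Cr^{-\frac12}|x-y|^{\frac52-N}.
\]
The integral converges because $N\ge3$. For $x\in B_{2r}$, Lemma \ref{pre-lem:mass} on dyadic balls around $x$ gives
\[
\int|x-y|^{\frac52-N}d\mu(y)\le C\sum_{j\ge0}(2^{-j}r)^{\frac12}\ell(2^{-j}r)\le Cr^{\frac12}\ell .
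\]
Thus $\iint|K-K_0|\,d\mu\,d\mu\le Cr^{N-2}\ell^2$. Together with \eqref{en-eq:1} and \eqref{en-eq:2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{en-pro}]
Choose $R\le1$ with $\overline{B_{5R}}\subset U$, where balls without a specified centre are centred at $x_0$. Let $\psi=\rho^2/2$, with $\rho$ from Lemma \ref{pre-lem:dist}. Take a smooth $\kappa\ge0$ that vanishes in $B_R$, equals a positive constant outside $B_{2R}$, and satisfies $|D^2\kappa|\le\delta$. Since $\kappa\ge0$, Taylor's formula gives $|\nabla\kappa|^2\le2\delta\kappa$. For $\varepsilon>0$ define, outside $\cM$,
\[
s=\frac{\kappa+\varepsilon}\psi,\qquad\Theta=\psi\,\vartheta(s),\qquad\text{where }\vartheta(s)=(1-s)_+^4 .
\]
The function $\Theta$ vanishes near $\cM$ and is of class $C^3$. Put
\[
b=\vartheta(s)-s\vartheta'(s)=(1-s)_+^3(1+3s),\qquad A=\psi\,\vartheta''(s)\,\nabla s\otimes\nabla s .
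\]
Then $0\le b\le1$, $|\vartheta'(s)|\le4b$, $A\ge0$, and
\[
\nabla\Theta=b\,\nabla\psi+\vartheta'(s)\nabla\kappa,\qquad D^2\Theta=b\,D^2\psi+\vartheta'(s)D^2\kappa+A .
\]
Where $s\le1$ we have $\kappa\le\psi$, hence $|\nabla\kappa|\le Cd$, $|\nabla s|\le C/d$ and $|D^2s|\le C/d^2$. Therefore $|A|\le C$ and $|DA|\le C/d$. Here and below, constants do not depend on $\varepsilon$.

Let $\zeta\in C_c^\infty(B_{3R})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_{2R}$. The field $X=\zeta\nabla\Theta$ is admissible in \eqref{pre-eq:stat}, and so
\begin{equation}\label{en-eq:3}
\int\zeta\,T:\big(b\,D^2\psi+\vartheta'(s)D^2\kappa\big)=-\int\zeta\,T:A-\int T\nabla\Theta\cdot\nabla\zeta .
\end{equation}
We estimate the three terms.

The matrix on the left differs from $bP$ by at most $C\delta b$, and
\[
T:P\ge\frac{m-2}2|\nabla u|^2-mF(u).
\]
Since $m\ge3$ and $F(u)\le\lambda e^u\in L^1(B_{3R})$, the left-hand side is at least $\frac14\int\zeta b|\nabla u|^2-C$ for small $\delta$.

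The last integrand in \eqref{en-eq:3} is supported in $(\overline{B_{3R}}\setminus B_{2R})\cap\{\psi\ge\kappa\}$. This is a fixed compact subset of $U\setminus\cM$, on which $T$ is integrable. So the last term is bounded.

Finally, if a Whitney ball $B_{r_i}(x_i)$ meets $B_{3R}$, then $r_i\le R/3$ and $B_{4r_i}(x_i)\subset B_{5R}\setminus\cM$. Also $|D(\theta_i\zeta A)|\le C/r_i$. By Lemma \ref{en-lem} and \eqref{pre-eq:int}, summing over these balls,
\[
-\int\zeta\,T:A\le C\sum_ir_i^{N-2}\ell(r_i)^2\le C\int_{B_{5R}}d^{-5/2}\le C.
\]

We conclude that $\int\zeta b|\nabla u|^2\le C$. In $B_R\setminus\cM$ we have $b\to1$ as $\varepsilon\to0$. Fatou's lemma gives $\nabla u\in L^2(B_R)$.
\end{proof}

\section{A removability result for stationarity}\label{sec:rem}

This section is devoted to the following local theorem.

\begin{theorem}\label{rem-thm}
Let $N\ge4$ and let $u$ be a local solution in $\Omega$. Then $u$ is stationary in $\Omega$ in each of the following cases:
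\begin{itemize}
\item[(a)] $f(t)=\lambda e^t$ and $\cS_u$ is $4$-thin;
\item[(b)] $u\in H^1_\loc(\Omega)$, $\cS_u$ is $m$-thin with $4\le m\le N$, and \eqref{in-eq:growth} holds;
\item[(c)] $f(t)=\lambda e^t$, $e^u\in L^\gamma_\loc(\Omega)$ for some $\gamma>1$, and $\cS_u$ has Hausdorff dimension less than $N-3$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-rk:sharp}
The codimension in (a) and (c) is optimal. For $0<a<1$, the function
\[
u_a(y)=\log\frac{2(1-a^2)}{(|y|-ay_3)^2},\qquad y\in\R^3,
\]
solves $-\Delta u_a=e^{u_a}$ and is positive near $0$. Moreover $e^{u_a}\in L^\gamma_\loc$ for $\gamma<3/2$. Its restriction $\omega$ to the unit sphere solves $\Delta\omega+e^\omega=2$ there. An integration by parts gives
\[
\int_{\mathbb S^2}T\nu\cdot e_3=\int_{\mathbb S^2}\Big(\frac12|\nabla\omega|^2+e^\omega\Big)y_3=\int_{\mathbb S^2}2\,\frac{1+ay_3}{1-ay_3}\,y_3>0 .
\]
So $u_a$ is not stationary near $0$. Regarded as a function on $\R^3\times\R^{N-3}$, it is a nonstationary solution whose singular set is a plane of codimension three.
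\end{remark}

We first treat a single graph. Under \eqref{in-eq:growth}, fix $q>q_m$ such that $tf(t)\ge qF(t)$ for large $t$. Then $F(t)\ge ct^q$ for large $t$, and so
\begin{equation}\label{rem-eq:f}
F(t)\le\frac1q\,tf(t)+C,\qquad t^q\le C\big(tf(t)+1\big)\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{rem-lem}
Let $m\ge4$ and assume \eqref{in-eq:growth}. Let $\cM$ be a $\delta$-graph of codimension $m$, with $\delta$ small depending only on $N$, $m$ and $q$. If a local solution $u\in H^1_\loc(U)$ is stationary in $U\setminus\cM$, then it is stationary in $U$.
\end{lemma}

\begin{proof}
Let $\eta_\tau=\min\{1,(\rho/\tau-1)_+\}$, and let $X$ be a Lipschitz field with compact support in $U$. Using $\eta_\tau X$ in \eqref{pre-eq:stat} and letting $\tau\to0$, we see that
\begin{equation}\label{rem-eq:adm}
\int T:DX=0\qquad\text{whenever}\quad\int\frac{|T||X|}\rho<+\infty .
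\end{equation}
It is therefore enough to prove that $|T|/\rho\in L^1_\loc(U)$.

Fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$. For $0<\varepsilon<1$ set
\[
\phi=\frac1{\rho+\varepsilon},\qquad\sigma=\rho\phi\in[0,1],\qquad a=(m-\sigma)\phi .
\]
Then $\phi\le a\le m\phi$ and $|\nabla a|\le C\phi^2$. We shall bound, uniformly in $\varepsilon$, the finite quantities
\[
I_1=\int\zeta^2a|\nabla u|^2,\qquad I_2=\int\zeta^2a\,uf(u).
\]

By Lemma \ref{pre-lem:dist}, with $n=\nabla\rho/|\nabla\rho|$,
\[
D(\phi\rho\nabla\rho)=\phi\,\big(P-\sigma\,n\otimes n+O(\delta)\big).
\]
Since $m-\sigma\ge m-1$ and $\frac12-\frac1{m-1}=\frac1{q_m}$, we have
\begin{align*}
T:(P-\sigma\,n\otimes n)&\ge(m-\sigma)\Big(\frac12|\nabla u|^2-F(u)\Big)-|\nabla u|^2\\
&\ge(m-\sigma)\Big(\frac1{q_m}|\nabla u|^2-F(u)\Big).
\end{align*}
Apply \eqref{rem-eq:adm} to $X=\zeta^2\phi\rho\nabla\rho$. The term containing $\nabla\zeta$ is bounded because $\phi\rho\le1$. Using \eqref{rem-eq:f} and \eqref{pre-eq:int}, we obtain
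\begin{equation}\label{rem-eq:1}
\Big(\frac1{q_m}-C(N)\delta\Big)I_1\le\frac{1+C(N)\delta}q\,I_2+C .
\end{equation}

Next take $\xi=\zeta^2a$ in \eqref{pre-eq:test}. We have $|\nabla\xi|\le C(\zeta^2\phi^2+\zeta\phi)$, and $\phi\ge c$ on $\supp\zeta$. Hence, for every $\eta>0$,
\[
I_2\le(1+\eta)I_1+C_\eta\int\zeta^2\phi^3u^2+C .
\]
By Young's inequality, for every $\eta'>0$,
\[
\phi^3u^2\le\eta'\phi\,u^q+C_{\eta'}\,\phi^{1+\frac{2q}{q-2}} .
\]
The condition $q>q_m$ is equivalent to $1+\frac{2q}{q-2}<m$. So \eqref{pre-eq:int} and \eqref{rem-eq:f} yield
\begin{equation}\label{rem-eq:2}
(1-\eta)I_2\le(1+\eta)I_1+C_\eta .
\end{equation}
For small $\delta$ and $\eta$, inequalities \eqref{rem-eq:1} and \eqref{rem-eq:2} imply $I_1+I_2\le C$, again because $q>q_m$. Letting $\varepsilon\to0$ gives $\int\zeta^2|T|/\rho<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rem-thm}]
We treat (a) and (b) together. In case (a) take $m=4$, and note that \eqref{in-eq:growth} holds. Fix $\delta$ so small that Proposition \ref{en-pro} and Lemma \ref{rem-lem} apply.

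Let $\Sigma\subset\cS_u$ be the relatively closed set of points of $\Omega$ having no neighbourhood in which $u$ is stationary. Suppose that $\Sigma\ne\emptyset$. Being $m$-thin, $\Sigma$ is covered by countably many $\delta$-graphs of codimension $m$, each in its own coordinates. These graphs are closed and $\Sigma$ is locally compact. By Baire's theorem, there are $x_0\in\Sigma$, an open neighbourhood $U\subset\Omega$ of $x_0$ and one of the graphs $\cM$ such that $\Sigma\cap U\subset\cM$. Thus $u$ is stationary in $U\setminus\cM$.

After shrinking $U$ we have $u\in H^1(U)$, by Proposition \ref{en-pro} in case (a) and by assumption in case (b). Lemma \ref{rem-lem} now gives $x_0\notin\Sigma$, a contradiction.

In case (c), $ue^u\in L^1_\loc$ and so $u\in H^1_\loc$. Fix $X\in C_c^\infty(\Omega;\R^N)$. For $L>0$ we have
\[
ue^u\le Le^u+Ce^{-(\gamma-1)L/2}e^{\gamma u}.
\]
Take $L=2N\ell(r)/(\gamma-1)$. Lemma \ref{pre-lem:mass} and the Caccioppoli inequality that follows from \eqref{pre-eq:test} give, for $x\in\supp X$ and small $r$,
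\[
\int_{B_{2r}(x)}|T|\le C\int_{B_{4r}(x)}\big(ue^u+r^{-2}u^2\big)\le Cr^{N-2}\ell(r)^2 .
\]
Given $\varepsilon>0$, cover $\cS_u\cap\supp X$ by finitely many balls $B_{s_j}(z_j)$ centred on this set, with $\sum_js_j^{N-3}\ell(s_j)^2<\varepsilon$. Let
\[
\eta(x)=\min_j\,\min\big\{1,(|x-z_j|/s_j-1)_+\big\}.
\]
The field $\eta X$ is supported away from $\cS_u$. Therefore
\[
\Big|\int T:DX\Big|=\Big|\int T:D\big((1-\eta)X\big)\Big|\le C\sum_j\frac1{s_j}\int_{B_{2s_j}(z_j)}|T|\le C\varepsilon .
\]
Since $\varepsilon$ is arbitrary, $u$ is stationary.
\end{proof}

\section{Symmetry via the Pohozaev deficit}\label{sec:sym}

We now return to the ball. Put $f_0=f(0)>0$.

\begin{proposition}\label{sym-pro}
Let $u$ be a weak solution of \eqref{in-eq:f} with $\cS_u\subset B$ and $\cH^{N-1}(\cS_u)=0$. If $u$ is stationary in $B$, then $u$ is radial and $\cS_u\subset\{0\}$.
\end{proposition}

We begin with an inequality for smooth functions. Let $v\in C^\infty(\overline B)$ vanish on $\partial B$, and suppose that $h:=-\Delta v\ge f_0$. For $0\le t\le M:=\max v$, let $E_t=\{v>t\}$. Let $w_t\in H^1_0(E_t)$ solve $-\Delta w_t=1$ in $E_t$, and extend it by zero. Thus $w_0=(1-|x|^2)/(2N)$. Set
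\[
W_t=D^2w_t+\frac1NI\quad\text{in }E_t,\qquad f_k=\min\{f,k\},\qquad F_k(t)=\int_0^tf_k .
\]
Inequality \eqref{sym-eq:Li} in the next proof is the one taken from \cite{Li}.

\begin{lemma}\label{sym-lem}
For every $k>0$,
\begin{align*}
f_0\int_0^M\!\!\int_{E_t}|W_t|^2\,dx\,dt\le{}&\frac12\int_{\partial B}|\nabla v|^2+\frac{N-2}2\int_B|\nabla v|^2-N\int_BF_k(v)\\
&+C(N)\,\big\|(f_k(v)-h)_+\nabla v\big\|_{L^2(B)} .
\end{align*}
\end{lemma}

\begin{proof}
By the maximum principle,
\begin{equation}\label{sym-eq:bar}
0\le w_t\le\frac{(v-t)_+}{f_0},\qquad 0\le w_s-w_t\le\frac{t-s}{f_0}\quad\text{for }s<t .
\end{equation}
The second bound follows from the first, since $w_s-w_t$ is harmonic in $E_t$. Let $g=|\nabla v|$ and
\[
\Phi(t)=\int_{E_t}g^2+\int_Bw_t\,\Delta(g^2).
\]
By \eqref{sym-eq:bar} and the coarea formula, $\Phi$ is absolutely continuous on $[0,M]$. Clearly $\Phi(M)=0$, and Green's formula gives $\Phi(0)=\frac1N\int_{\partial B}g^2$.

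By Sard's theorem, almost every $t$ is a regular value of $v$. Fix such a value and drop it from the notation. Let $\nu$ be the outer normal of $\partial E$, let $H$ be the sum of its principal curvatures, and put $\omega=-\partial_\nu w>0$. Let $\alpha$ and $\beta$ be the harmonic functions in $E$ with boundary values $g$ and $\omega/g$, respectively. As $t$ decreases, $\partial E$ moves outwards with speed $1/g$. Hadamard's formula thus gives $-\partial_tw_t=\beta$, whence
\begin{equation}\label{sym-eq:der}
-\Phi'(t)=\int_{\partial E}g+\int_E\beta\,\Delta(g^2),\qquad-\frac d{dt}\int_Bw_t=\int_E\beta=\int_{\partial E}\frac{\omega^2}g .
\end{equation}

Consider $Q=(|\nabla w|^2+\frac2Nw)^{1/2}$, the square root of Weinberger's function \cite{Wei}. It is smooth and positive on $\overline E$, and it equals $\omega$ on $\partial E$. We have $Q\nabla Q=W\nabla w$ and $\Delta(Q^2)=2|W|^2$. Since $W$ is symmetric and traceless, $|W\xi|^2\le\frac{N-1}N|W|^2|\xi|^2$ for all $\xi$. Hence
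\begin{equation}\label{sym-eq:Q}
Q\,\Delta Q=|W|^2-\frac{|W\nabla w|^2}{Q^2}\ge\frac1N|W|^2 .
\end{equation}
Both $v$ and $w$ are constant on $\partial E$. Writing their Laplacians there as $\partial_{\nu\nu}+H\partial_\nu$, we find
\[
\partial_\nu g=h-Hg,\qquad\partial_\nu Q=\frac{N-1}N-H\omega .
\]
As $\beta\ge0$ and $\Delta(\alpha^2)\ge0$, two applications of Green's formula give
\begin{align*}
\int_E\beta\,\Delta(g^2)\ge\int_E\beta\,\Delta(g^2-\alpha^2)&=2\int_{\partial E}\omega\,\partial_\nu g-2\int_{\partial E}Q\,\partial_\nu\alpha\\
&=2\int_{\partial E}\big(\omega\,\partial_\nu g-g\,\partial_\nu Q\big)+2\int_E\alpha\,\Delta Q .
\end{align*}
The terms containing $H$ cancel, and therefore
\begin{equation}\label{sym-eq:Li}
-\Phi'(t)\ge2\int_{\partial E}h\omega-\frac{N-2}N\int_{\partial E}g+2\int_E\alpha\,\Delta Q .
\end{equation}
By \eqref{sym-eq:bar}, $g\ge f_0\omega$ on $\partial E$. Since $Q$ is subharmonic, $\alpha\ge f_0Q$ in $E$. We insert \eqref{sym-eq:Q}, multiply by $N/2$ and integrate in $t$, obtaining
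\begin{equation}\label{sym-eq:int}
\frac12\int_{\partial B}g^2+\frac{N-2}2\int_Bg^2\ge N\int_0^M\!\!\int_{\partial E_t}h\omega+f_0\int_0^M\!\!\int_{E_t}|W_t|^2 .
\end{equation}

Finally, $h\ge f_k(v)-e_k$, where $e_k=(f_k(v)-h)_+$. As $\int_{\partial E_t}\omega=|E_t|$,
\[
\int_0^M\!\!\int_{\partial E_t}f_k(v)\,\omega=\int_0^Mf_k(t)|E_t|\,dt=\int_BF_k(v).
\]
The Cauchy--Schwarz inequality, \eqref{sym-eq:der} and the coarea formula give
\[
\int_0^M\!\!\int_{\partial E_t}e_k\,\omega\le\Big(\int_0^M\!\!\int_{\partial E_t}\frac{\omega^2}g\Big)^{\frac12}\Big(\int_0^M\!\!\int_{\partial E_t}e_k^2\,g\Big)^{\frac12}=\Big(\int_Bw_0\Big)^{\frac12}\|e_k\nabla v\|_{L^2(B)} .
\]
Substituting into \eqref{sym-eq:int} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym-pro}]
Since $u$ is stationary in $B$ and of class $C^2$ near $\partial B$, we have $u\in H^1_0(B)$, $uf(u)\in L^1(B)$ and $\int_B\tr T=\int_{\partial B}Tx\cdot x$. The last identity says that the deficit $\mathcal D$ in \eqref{in-eq:D} vanishes.

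We have $u\ge f_0w_0$. So we can choose $r_0<1$ such that $\cS_u\subset B_{r_0}$ and $\partial_ru<0$ in the collar $\mathcal A=\{r_0\le|x|\le1\}$. Put $t_0=f_0(1-r_0^2)/(2N)$. For $0\le t<t_0$, the set
\[
D_t=B_{r_0}\cup\{x\in\mathcal A:u(x)>t\}
\]
is a star-shaped domain. Its boundary is $\{\varrho(t,\theta)\theta:\theta\in\mathbb S^{N-1}\}$, where $\varrho>r_0$ is of class $C^2$.

\smallskip
\emph{Step 1: approximation.} Let $u_n$ be the Green potential of $\min\{f(u),n\}$ in $B$. Then
\[
\int_B|\nabla(u-u_n)|^2\le\int_Bu\,(f(u)-n)_+\to0 .
\]
For large $n$, the functions $(f(u)-n)_+$ are supported in a fixed compact subset of $B_{r_0}$, and they tend to zero in $L^1$. Hence $u_n\to u$ in $C^1(\mathcal A)$. For $n\ge f_0$, choose $h_n\in C^\infty(\overline B)$ with $h_n\ge f_0$ and
\[
\|h_n-\min\{f(u),n\}\|_{L^{2N}(B)}\le1/n,
\]
and let $v_n$ be its Green potential. Then $v_n\to u$ in $H^1_0(B)$ and in $C^1(\mathcal A)$, and $h_n\to f(u)$ in $L^1(B)$.

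Apply Lemma \ref{sym-lem} to $v_n$, marking the associated objects with the index $n$. For fixed $k$, the functions $(f_k(v_n)-h_n)_+$ are bounded by $k$ and tend to zero in measure. Since $\nabla v_n$ converges in $L^2$, the last term in the lemma tends to zero. Letting $n\to\infty$ and then $k\to\infty$, we get
\begin{equation}\label{sym-eq:lim}
\limsup_{n\to\infty}f_0\int_0^{t_0}\!\!\int_{E^n_t}|W^n_t|^2\,dx\,dt\le\mathcal D=0 .
\end{equation}

\smallskip
\emph{Step 2: the outer level sets are spheres.} By \eqref{sym-eq:lim} and Fatou's lemma, for almost every $t\in(0,t_0)$ there is a subsequence along which $\int_{E^n_t}|W^n_t|^2\to0$. Since $v_n\ge f_0w_0$ and $v_n\to u$ uniformly in $\mathcal A$, each compact subset of $D_t$ lies in $E_t^n$ for large $n$.

We have $0\le w_t^n\le w_0$. By interior estimates, a further subsequence of $w^n_t$ converges in $C^2_\loc(D_t)$ to a function $w$ with $D^2w=-I/N$. As $D_t$ is connected, $w=(R-|x-c|^2)/(2N)$ for some $c\in\R^N$ and $R\in\R$. By \eqref{sym-eq:bar}, $0\le w\le(u-t)/f_0$ in $D_t\cap\mathcal A$. So $w$ vanishes on $\partial D_t$, and $D_t$ is the ball $\{|x-c|^2<R\}$.

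Intersecting this ball with the coordinate axes, we find that $c=c(t)$ and $R=R(t)$ are given by
\[
c_i(t)=\frac{\varrho(t,e_i)-\varrho(t,-e_i)}2,\qquad R(t)=|c(t)|^2+\varrho(t,e_1)\varrho(t,-e_1).
\]
These formulas define $C^2$ functions on $[0,t_0)$, with $c(0)=0$. By continuity,
\begin{equation}\label{sym-eq:sph}
|x-c(u(x))|^2=R(u(x))\qquad\text{for all }x\in\mathcal A\text{ with }u(x)<t_0 .
\end{equation}

\smallskip
\emph{Step 3: the spheres are concentric.} Put $y=x-c(u)$ and $L=R'(u)+2y\cdot c'(u)$. Differentiating \eqref{sym-eq:sph} gives $2y=L\nabla u$, and in particular $L\ne0$. Taking the divergence of this identity, we get
\[
2N-4c'\cdot\nabla u=-f(u)L+\big(R''+2y\cdot c''-2|c'|^2\big)|\nabla u|^2 .
\]
Multiply by $L^2$ and fix $t\in(0,t_0)$. For all $y$ with $|y|^2=R(t)$ we obtain
\[
f(t)L^3=4R\big(R''+2y\cdot c''-2|c'|^2\big)+8L\,c'\cdot y-2NL^2 .
\]
Suppose that $c'(t)\ne0$, and restrict this identity to a great circle whose plane contains $c'(t)$. The left-hand side is then a trigonometric polynomial of degree three, while the right-hand side has degree at most two. This is impossible. Hence $c\equiv0$, and $u$ is radial near $\partial B$.

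\smallskip
\emph{Step 4: continuation.} Let $O$ be a rotation and $z=u-u\circ O$. The open set $B\setminus(\cS_u\cup O^{-1}\cS_u)$ is connected, because the removed set is $\cH^{N-1}$-null. On its compact subsets $|\Delta z|\le C|z|$, and $z=0$ near $\partial B$. A solution of such an inequality that vanishes on an open subset of a connected open set vanishes identically \cite{Aro}. Thus $u$ is radial. The set $\cS_u$ is then rotation invariant and $\cH^{N-1}$-null, so $\cS_u\subset\{0\}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:f}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:f}]
By Theorem \ref{rem-thm}(b), $u$ is stationary in $B$. Since $\cH^{N-1}(\cS_u)=0$, Proposition \ref{sym-pro} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{rem-thm}(a) or (c), $u$ is stationary in $B$. By Proposition \ref{sym-pro}, it is radial and $\cS_u\subset\{0\}$. The remaining assertion is the known uniqueness of the radial singular solution \cite{MP}, whose proof we recall.

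Since the equation holds across the origin,
\begin{equation}\label{pf-eq:flux}
-ru'(r)=r^{2-N}\int_0^r\lambda e^{u(s)}s^{N-1}\,ds .
\end{equation}
Thus $u$ is decreasing and $-u'\ge\lambda re^u/N$. Integrating, we find $\lambda r^2e^u\le2N$. By \eqref{pf-eq:flux}, $ru'$ is bounded. For $\tau\le0$ set
\[
z(\tau)=u(e^\tau)+2\tau+\log\frac\lambda{2(N-2)} .
\]
Then $z$ is bounded above, $z'$ is bounded, and
\[
z''+(N-2)z'+2(N-2)(e^z-1)=0 .
\]
The nonnegative function $\mathcal L=\frac12(z')^2+2(N-2)(e^z-1-z)$ satisfies $\mathcal L'=-(N-2)(z')^2$.

Suppose first that $\mathcal L$ is bounded as $\tau\to-\infty$. Then the orbit $(z,z')$ is bounded, and by LaSalle's principle it tends to the only equilibrium $(0,0)$ as $\tau\to-\infty$. Since $\mathcal L$ is nonincreasing and nonnegative, $\mathcal L\equiv0$, that is, $z\equiv0$. The condition $u(1)=0$ then gives \eqref{in-eq:U}.

Otherwise $\mathcal L\to+\infty$, which forces $z\to-\infty$. Then $r^2e^u\to0$ as $r\to0$, and \eqref{pf-eq:flux} gives $u=o(\log(1/r))$. Hence $e^u\in L^N(B)$, and $u$ is bounded by elliptic regularity.
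\end{proof}

\end{document}
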